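\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Boundary Dehn twists and families over $\RP^2$]{Boundary Dehn twists on Milnor fibers and families over the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miyazawa's theorem that the boundary Dehn twist on the Milnor fiber $M_c(2,q,r)$ is exotic when $q,r$ are coprime and congruent to $3$ modulo $4$, and of the square root criterion behind it. An isotopy to the identity would produce a family of closed $4$-manifolds over $\RP^2$ whose Seiberg--Witten moduli space is a closed surface with $w_2\neq w_1^2$. No such surface exists.
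\end{abstract}
\maketitle

\section{Introduction}

A diffeomorphism of a compact $4$-manifold that fixes the boundary pointwise is \emph{exotic relative to the boundary} if, keeping the boundary fixed, it is isotopic to the identity topologically but not smoothly. Exotic diffeomorphisms of closed $4$-manifolds go back to Ruberman \cite{Rub}. Kronheimer--Mrowka \cite{KM} found one that is a Dehn twist along $S^3$, and Dehn twists along Seifert fibered $3$-manifolds were then detected by Konno--Mallick--Taniguchi \cite{KMT}, Kang--Park--Taniguchi \cite{KPT}, Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz \cite{KLMM1} and Miyazawa \cite{Miy}.

This paper gives a simpler proof of Miyazawa's results. For small $\epsilon\ne0$, consider the Milnor fiber
\[
M_c(p,q,r)=\{(x,y,z)\in\C^3\mid x^p+y^q+z^r=\epsilon,\ |x|^2+|y|^2+|z|^2\le1\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{Miy}}]\label{milnor1}
Let $q,r$ be odd coprime positive integers with $(q-1)(r-1)/4$ odd. Then the boundary Dehn twist on $M_c(2,q,r)$ is exotic relative to the boundary.
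\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{Miy}}]\label{milnor2}
For pairwise coprime $2\le p<q<r$ with $r\ge7$, some diffeomorphism of $M_c(p,q,r)$ is exotic relative to the boundary.
\end{theorem}

Both are consequences of the following criterion.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{Miy}}]\label{main}
Let $X$ be a compact connected smooth spin $4$-manifold with $b_1(X)=0$, bounded by a rational homology sphere $Y$. Let $\delta$ be a diffeomorphism of $X$ fixing $Y$ pointwise, and put $f=\delta^2$. Suppose that
\begin{itemize}
\item $f$ acts trivially on $H^2(X;\R)$, so that $\delta^*$ preserves some maximal positive subspace $H^+(X)$;
\item the $(-1)$-eigenspace of $\delta^*$ on $H^+(X)$ has dimension $k\equiv2 \pmod 4$.
\end{itemize}
In each of the following two cases, there is no smooth isotopy from $f$ to the identity relative to the boundary.
\begin{enumerate}
\item\label{closure} There are a spin structure $\s$ on $X$ with $\delta^*\s\cong\s$, a closed connected oriented $4$-manifold $X'=X\cup_YX^+$ with $b_1(X')=0$ and $b^+(X')\equiv3\pmod4$, and a spin$^c$ structure $\s'$ on $X'$ extending $\s$ such that $SW(X',\s')$ is odd.
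\item\label{symplectic} $X$ is a weak or strong symplectic filling of a contact structure on $Y$, and its canonical spin$^c$ structure comes from a spin structure.
\end{enumerate}
\end{theorem}

Condition \eqref{closure} is more restrictive than the one printed in \cite[Theorem 1.3]{Miy}, which asks only that $b^+(X')>1$, that $\s'$ be spin on $X$, and that $SW(X',\s')$ be odd. That wording cannot be taken literally: Example~\ref{counter} is a counterexample to it, in which $\delta$ moves the spin structure. The proof in \cite{Miy} does assume more. Its Subsection 3.1 takes the spin structure on $X$ to be unique, $b_1(X^+)$ to be zero and the formal dimension to be zero. Its Proposition 3.3 requires $b^+(X')\equiv3\pmod 4$; for $b^+(X')\equiv1\pmod4$ the non-equivariant Bauer--Furuta invariant on which the argument rests vanishes \cite[Section 4]{Bau}. So Theorem~\ref{main} contains every case established in \cite{Miy}. We do not know whether the conditions on $b_1(X')$ and on $b^+(X')$ modulo $4$ can be dropped from \eqref{closure}. Case \eqref{symplectic} and Theorems~\ref{milnor1} and~\ref{milnor2} carry no additional hypothesis.

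The idea of our proof is that the relation $\delta^2\simeq\mathrm{id}$ defines a family over $\RP^2$. After closing up the fibers, the Seiberg--Witten equations for this family give a closed surface mapping to $\RP^2$ with odd degree. Its tangent bundle can be read off from the linearized equations, and it violates the relation $w_2=w_1^2$. Only the ordinary moduli spaces of closed $4$-manifolds occur. In particular we need none of the following tools of \cite{Miy}: Bauer--Furuta invariants, the Floer homotopy type and its duality, the homotopy contact invariant, and the gluing theorems for these.

Several ingredients come from earlier work. The square root of the Dehn twist is the one used in \cite{KMT,Miy}, and the applications are deduced from the criterion along the lines of \cite{Miy}. The quaternionic structure on the Dirac index is used as in \cite{KM,Miy}. Kang--Park--Taniguchi \cite{KPT} turned the triviality of a Dehn twist into a family over the classifying space of a cyclic group, and Lin--Sha \cite{LS} also build a family over $\RP^2$ from a mapping class of order two. Proposition~\ref{constraint} is a case of a theorem of Baraglia--Konno \cite[Corollary 1.3]{BK}, who derive it from Steenrod operations and the family Bauer--Furuta invariant. We prove it directly, by a family version of the parity computation that makes moduli spaces spin in Sasahira's work \cite{Sas}.

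Since \cite{Miy} appeared, Konno--Lin--Mukherjee--Mu\~noz-Ech\'aniz \cite{KLMM2} have shown by equivariant Floer theory that the twists in Theorem~\ref{milnor1}, among many others, have infinite order. We do not recover this stronger result. The Baraglia--Konno theorem has been applied to exotic diffeomorphisms of closed $4$-manifolds in \cite{BK2}, and, through configurations of vanishing cycles, to Dehn twists along boundaries of Milnor fibers in \cite{KLMM3,ME}. Konno \cite{Kon} has a square root obstruction for closed $4$-manifolds, based on family Bauer--Furuta invariants.

\section{Review of the family Seiberg--Witten moduli space}\label{review}

We use only the standard compactness and transversality properties of the Seiberg--Witten equations; see \cite{Mor}, and \cite{Rub,LL} for families. The setting is as follows.
\begin{itemize}
\item $Z$ is a closed connected oriented $4$-manifold with $b_1(Z)=0$ and $b^+(Z)\ge3$.
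\item $E\to B$ is a smooth bundle with fiber $Z$ over a closed connected surface, which need not be orientable. It has a fiberwise orientation and a fiberwise spin$^c$ structure, with spinor bundles $S^\pm$, restricting to $\s_Z$ on one fiber.
\item We choose a fiberwise metric and fiberwise connections $A_b$, $b\in B$, on the determinant line.
\item $H^+(E)\to B$ is the bundle of self-dual harmonic forms, and $\ind(E)\in K(B)$ is the index of the family of Dirac operators $D_{A_b}$. Its complex rank is denoted by $n$.
\end{itemize}
Fix a family $\eta_b$ of imaginary self-dual forms. Let $\widetilde\M$ be the zero set of
\[
\mathcal F(b,a,\Phi)=\bigl(d^+a+F^+_{A_b}-(\Phi\Phi^*)_0-\eta_b,\ D_{A_b+a}\Phi\bigr),
\]
where $a$ is a coclosed imaginary $1$-form and $\Phi$ is a positive spinor on the fiber $E_b$. As $b_1(Z)=0$, the only remaining gauge transformations are the constants $U(1)$.

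A solution with $\Phi=0$ exists over $b$ only if the harmonic part of $F_{A_b}^+-\eta_b$ vanishes. For generic $\eta$ this never happens, since $b^+(Z)>\dim B$, and $\mathcal F$ is transverse to zero. Then $\M=\widetilde\M/U(1)$ is a closed manifold of dimension $d+2$, where
\[
d=2n-1-b^+(Z).
\]
It comes with a projection $\pi\colon\M\to B$ and a complex line bundle $L=\widetilde\M\times_{U(1)}\C$. If $b$ is a regular value of $\pi$, then $\pi^{-1}(b)$ is a regular moduli space for $(Z,\s_Z)$. The invariant $SW(Z,\s_Z)$ is zero unless $d=2m\ge0$, in which case
\begin{equation}\label{sw}
SW(Z,\s_Z)\equiv\langle c_1(L)^m,[\pi^{-1}(b)]\rangle\pmod2.
\end{equation}

The tangent space of $\widetilde\M$ is the kernel of the surjective operator $d\mathcal F$. Using a connection on the family to split off $T_bB$, we can write $d\mathcal F$ as the sum of
\[
T_bB\oplus\ker d^*\oplus\Gamma(S^+)\to i\Omega^+\oplus\Gamma(S^-),\qquad
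(v,\alpha,\phi)\mapsto(d^+\alpha,D_{A_b}\phi),
\]
a finite rank term in $v$, and terms of order zero in $(\alpha,\phi)$. These extra terms are compact and $U(1)$-equivariant, so they do not affect the index bundle. On $\ker d^*$ the operator $d^+$ is injective with cokernel $H^+(E)_b$. Dividing by $U(1)$, which acts only on the spinors, we get
\begin{equation}\label{tangent}
T\M+\underline\R=\pi^*TB-\pi^*H^+(E)+L\otimes\pi^*\ind(E)\quad\text{in }KO(\M),
\end{equation}
where $\underline\R$ is the direction of the orbits.

\subsection{A constraint from the topology of surfaces}

Every closed surface, orientable or not, satisfies $w_2=w_1^2$. We apply this to the moduli space.

\begin{proposition}\label{constraint}
Suppose that $b^+(Z)\equiv3\pmod4$, that $SW(Z,\s_Z)$ is odd, and that $H^+(E)$ is orientable. Then $w_2(H^+(E))\equiv c_1(\ind(E))\pmod2$.
\end{proposition}

\begin{proof}
Write $d=2m$, and let $F\subset\M$ be the zero set of a transverse section of $L^{\oplus m}$; thus $F=\M$ when $d=0$. It is a closed surface, possibly disconnected, and $\pi\colon F\to B$ has odd degree by \eqref{sw}. By \eqref{tangent},
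\[
TF+\underline\R=\pi^*TB-\pi^*H^+(E)+V,\qquad V=L\otimes\pi^*\ind(E)-L^{\oplus m}.
\]
The virtual bundle $V$ is complex, with $c_1(V)=\pi^*c_1(\ind(E))+(n-m)c_1(L)$, and $n-m=(b^+(Z)+1)/2$ is even. Since $V$ and $H^+(E)$ are orientable, the Whitney formula gives
\[
w_1(F)=\pi^*w_1(B),\qquad
w_2(F)=\pi^*\bigl(w_2(B)+w_2(H^+(E))+c_1(\ind(E))\bigr).
\]
The relation $w_2=w_1^2$ holds on both $F$ and $B$, so $\pi^*\bigl(w_2(H^+(E))+c_1(\ind(E))\bigr)=0$. A map of odd degree is injective on $H^2(B;\Z/2)$, and the claim follows.
\end{proof}

\section{Construction of the family and calculations}

Throughout this section $X$, $Y$ and $\delta$ are as in Theorem~\ref{main}. By uniqueness of collars, we may take diffeomorphisms and isotopies relative to the boundary to be the identity near $Y$. They then extend by the identity to any closed manifold $X'=X\cup_YX^+$. Since $Y$ is a rational homology sphere, there is a $\delta^*$-invariant orthogonal splitting
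\begin{equation}\label{split}
H^2(X';\R)=H^2(X;\R)\oplus H^2(X^+;\R),
\end{equation}
and $\delta^*$ is the identity on the second summand.

\subsection{The family over $\RP^2$: case \eqref{closure}}

\begin{proposition}\label{family}
Assume \eqref{closure}, and suppose that $\delta^2$ is smoothly isotopic to the identity relative to the boundary. Then there is a spin$^c$ family $E\to\RP^2$ with fiber $(X',\s')$ such that
\[
w_1(H^+(E))=0,\qquad w_2(H^+(E))\neq0,\qquad c_1(\ind(E))=0.
\]
\end{proposition}

\begin{proof}
\emph{The family.} By assumption there is an isotopy from $\delta$ to $\delta^{-1}$ relative to the boundary, constant near its ends. Parametrize it as $g_z$, with $z$ running over the upper half of the unit circle, so that $g_1=\delta$ and $g_{-1}=\delta^{-1}$. The rule $g_{-z}=g_z^{-1}$ extends it to the whole circle. Put
\[
\X=(D^2\times X)/{\sim},\qquad (z,x)\sim(-z,g_z(x))\quad\text{for }z\in\partial D^2.
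\]
This is a smooth $X$-bundle over $B=\RP^2$, and it is a product near its boundary $B\times Y$.

View $\s$ as a double cover of the oriented frame bundle. Each $g_z$ is isotopic to $\delta$, so it has two lifts to $\s$. As $Y$ is connected, exactly one lift $\tilde g_z$ is the identity near $Y$. By uniqueness, $\tilde g_z$ is continuous in $z$ and $\tilde g_{-z}=\tilde g_z^{-1}$. Hence $\X$ has a fiberwise spin structure which is a product near the boundary. Gluing on the product family with fiber $(X^+,\s'|_{X^+})$ gives the spin$^c$ family
\[
E=\X\cup(B\times X^+).
\]

\emph{The bundle $H^+(E)$.} Every $g_z$ acts on \eqref{split} as $\delta^*$. So $H^+(X)\oplus H^+(X^+)$ defines a maximal positive subbundle of the flat bundle with fibers $H^2(E_b;\R)$. It is the sum of a trivial bundle and $k$ copies of the tautological line bundle $l\to\RP^2$. Any two maximal positive subbundles are isomorphic, and $k\equiv2\pmod4$, so
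\[
w(H^+(E))=(1+w_1(l))^k=1+w_1(l)^2,\qquad w_1(l)^2\ne0.
\]

\emph{The Dirac index.} Close up $\X$ in a second way, as $E_0=\X\cup(B\times(-X))$. This is a spin family. Its Dirac operators are quaternionic linear, so $\ind(E_0)$ is a difference of quaternionic bundles. As $Sp(j)\subset SU(2j)$, we get $c_1(\ind(E_0))=0$.

Now take $[0,1]\times\bigl(E_0\sqcup(B\times X')\bigr)$, and at one end attach $[-1,1]\times B\times X$ so as to join $B\times(-X)\subset E_0$ to $B\times X\subset B\times X'$. The result is a fiberwise spin$^c$ bordism from $E_0\sqcup(B\times X')$ to $E$. By the index theorem for families \cite{AS}, the Dirac index is the $K$-theoretic pushforward of $1$, which is invariant under such bordisms. Therefore
\[
\ind(E)=\ind(E_0)+\ind(B\times X')\quad\text{in }K(B).
\]
The last term is a trivial virtual bundle, so $c_1(\ind(E))=0$.
\end{proof}

\subsection{Closing up a filling: case \eqref{symplectic}}

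We quote three results from symplectic topology.
\begin{itemize}
\item A weak filling of a contact rational homology sphere can be made strong by modifying it in a collar \cite[Proposition 4.1]{Eli}.
\item Every closed connected contact $3$-manifold has a simply connected strong symplectic cap containing a symplectic torus $T$ of square zero with simply connected complement \cite[Theorem 1.13]{EMM}.
\item On a closed symplectic $4$-manifold with $b^+>1$, the canonical spin$^c$ structure $\s_\omega$ has $SW(\s_\omega)=\pm1$. If $SW(\mathfrak t)\neq0$ and $c_1(\mathfrak t)\cdot[\omega]=c_1(\s_\omega)\cdot[\omega]$, then $\mathfrak t\cong\s_\omega$ (Taubes \cite{Tau1,Tau2}).
\end{itemize}

\begin{proposition}\label{cap}
Condition \eqref{symplectic} implies condition \eqref{closure}.
\end{proposition}

\begin{proof}
Attach a cap $X^+$ as above. Then $X'$ is closed and symplectic with $b_1(X')=0$, so $b^+(X')$ is odd. If $b^+(X')\equiv1\pmod4$, replace $X^+$ by its symplectic sum \cite{Gom} with the rational elliptic surface $E(1)$, along $T$ and a regular fiber. The cap stays simply connected. The Euler characteristic changes by $12$ and the signature by $-8$, so $b^+$ increases by $2$. We may thus assume $b^+(X')\equiv3\pmod4$. The canonical spin$^c$ structure $\s'$ of $X'$ has invariant $\pm1$, and by hypothesis it extends a spin structure $\s$ on $X$.

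It remains to see that $\delta^*\s\cong\s$. The real class $c_1(\s')$ lies in the second summand of \eqref{split}, so it is fixed by $\delta^*$. Since $SW(\delta^*\s')=\pm1$, Taubes' theorem gives $\delta^*\s'\cong\s'$. Hence the difference $\delta^*\s-\s\in H^1(X;\Z/2)$ has trivial Bockstein in $H^2(X;\Z)$. It therefore lifts to $H^1(X;\Z)$, which is zero.
\end{proof}

\section{Exotic diffeomorphisms}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{cap} we may assume \eqref{closure}. If $f$ were smoothly isotopic to the identity relative to the boundary, the family of Proposition~\ref{family} would contradict Proposition~\ref{constraint}.
\end{proof}

\subsection{Examples}

Let $p,q,r\ge2$ be pairwise coprime. We recall some classical facts \cite{Mil,GS}. The manifold $M_c(p,q,r)$ is simply connected, has $b_2=(p-1)(q-1)(r-1)$, and is a deformation retract of the affine surface $x^p+y^q+z^r=\epsilon$. Its boundary is identified with the integral homology sphere
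\[
\Sigma(p,q,r)=\{x^p+y^q+z^r=0\}\cap S^5
\]
by letting $\epsilon$ tend to $0$. As a Stein domain with trivial canonical bundle, $M_c(p,q,r)$ is spin and satisfies \eqref{symplectic}.

The circle acts on $\Sigma(p,q,r)$ by $u\cdot(x,y,z)=(u^{qr}x,u^{pr}y,u^{pq}z)$. Take a collar $[0,1]\times\Sigma(p,q,r)$ with the boundary at $0$, and a smooth function $\rho$ on $[0,1]$ equal to $0$ near $0$ and to $2\pi$ near $1$. The \emph{boundary Dehn twist} $f$ is $(t,w)\mapsto(t,e^{i\rho(t)}\cdot w)$ on the collar and the identity elsewhere. It acts trivially on homology.

\begin{proof}[Proof of Theorem~\ref{milnor1}]
Let $X=M_c(2,q,r)$ and $\iota(x,y,z)=(-x,y,z)$. Choose the identification of the boundary and the collar to be $\iota$-equivariant. As $qr$ is odd, $\iota$ acts on $\Sigma(2,q,r)$ as $-1\in U(1)$. Hence
\begin{equation}\label{root}
\delta(t,w)=(t,e^{i\rho(t)/2}\cdot w)\ \text{ on the collar},\qquad \delta=\iota\ \text{ elsewhere}
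\end{equation}
defines a diffeomorphism that fixes the boundary, is homotopic to $\iota$, and has $\delta^2=f$.

The quotient of the affine surface by $\iota$ is $\C^2$, so $\iota^*$ fixes no nonzero class in $H^2(X;\R)$. Thus $\delta^*=-1$ on $H^2(X;\R)$ and $k=b^+(X)$. The intersection form is even and unimodular, so $\sigma(X)\equiv0\pmod 8$, while $b_2(X)\equiv4\pmod8$ by hypothesis. Therefore
\[
k=\tfrac12\bigl(b_2(X)+\sigma(X)\bigr)\equiv2\pmod4,
\]
and $f$ is smoothly nontrivial by Theorem~\ref{main}.

By Orson--Powell \cite[Theorem A]{OP}, a homeomorphism of a compact simply connected $4$-manifold with homology sphere boundary that is the identity on the boundary and on homology is topologically isotopic to the identity relative to the boundary. This applies to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{milnor2}]
Since $p\ge2$, $q\ge3$ and $r\ge7$, the manifold $M_c(2,3,7)$ embeds in the interior of $X=M_c(p,q,r)$, preserving orientation \cite[pp.~264--265]{GS}. Extend the maps $f$ and $\delta$ of $M_c(2,3,7)$, and the topological isotopy from $f$ to the identity, by the identity on the complement. As in \eqref{split}, $H^2(X;\R)$ splits orthogonally along the homology sphere $\Sigma(2,3,7)$, and $\delta^*$ is $-1$ on $H^2(M_c(2,3,7);\R)$ and $+1$ on the other summand. So $k=b^+(M_c(2,3,7))\equiv2\pmod4$, and Theorem~\ref{main} applies.
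\end{proof}

\begin{remark}
For these two theorems even Proposition~\ref{cap} can be skipped. Let $N\ge\max(p,q,r)$ be divisible by $4$. A small generic perturbation of $x^p+y^q+z^r-\epsilon$ among polynomials of degree at most $N$ defines a smooth surface $X'\subset\CP^3$ of degree $N$, which meets the unit ball in a copy of $M_c(p,q,r)$. This simply connected K\"ahler surface has $b^+(X')=1+2\binom{N-1}{3}\equiv3\pmod4$. Its canonical spin$^c$ structure has invariant $\pm1$ \cite{Mor} and restricts to the unique spin structure on $M_c(p,q,r)$. So \eqref{closure} holds.
\end{remark}

Finally, we show that the hypothesis $\delta^*\s\cong\s$ in \eqref{closure} cannot be omitted.

\begin{example}\label{counter}
Consider the commuting orientation-preserving involutions
\[
\gamma=\bigl(-I,\ \operatorname{diag}(1,1,-1)\bigr),\qquad
h=\bigl(\operatorname{diag}(-1,-1,1),\ \operatorname{diag}(1,-1,-1)\bigr)
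\]
of $S^2\times S^2\subset\R^3\times\R^3$. The first is free. Its quotient $Q$ has $\pi_1=\Z/2$ and Euler characteristic $2$, so it is a rational homology sphere. As $Q$ is the sphere bundle of $\underline\R^2\oplus l$ over $\RP^2$, the class $w(Q)$ is the pullback of $(1+w_1(l))^4=1$, and $Q$ is spin. The map $h$ fixes four points and $\gamma h$ fixes a torus. So the involution that $h$ induces on $Q$ has both isolated fixed points and a fixed surface.

Let $K$ be the $K3$ surface that doubly covers $\CP^2$ with branch locus a smooth sextic. The covering involution has a $2$-dimensional $(-1)$-eigenspace on $H^+(K)$. Form the equivariant connected sum $X'=K\#Q$ at points of the fixed surfaces, and call its involution $\iota$. Then $b_1(X')=0$ and $b^+(X')=3$. Every spin structure on $X'$ has Seiberg--Witten invariant $\pm1$, because summing with a rational homology sphere does not change the invariant \cite{KoMT,Bau}.

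Let $X$ be the complement of an invariant open ball around an isolated fixed point of $\iota$. On $\partial X=S^3$ the involution is the element $-1$ of the Hopf circle action, so \eqref{root} defines a diffeomorphism $\delta$ of $X$ with $k=2$. Its square is the boundary twist along the Hopf action. This action is a loop in the simply connected group $Sp(1)\subset SO(4)$, so $\delta^2$ is smoothly isotopic to the identity relative to the boundary. All hypotheses of Theorem~\ref{main}\,\eqref{closure} other than $\delta^*\s\cong\s$ hold, with $X^+=D^4$, and the conclusion fails.
\end{example}

\end{document}
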